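\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{Thm1}{Theorem 1}
\newtheorem*{Thm2}{Theorem 2}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\diag}{diag}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PSigL}{\mathrm{P\Sigma L}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\oG}{\overline{G}}
\newcommand{\oK}{\overline{K}}
\newcommand{\Ce}{\mathbf{C}}
\newcommand{\Ze}{\mathbf{Z}}

\begin{document}

\title{Non-solvable groups with five character degrees}
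\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cd(G)$ be the set of degrees of the irreducible complex characters of a finite group $G$. If $|\cd(G)|\le 3$ then $G$ is solvable, and the non-solvable groups with $|\cd(G)|=4$ were determined by Malle and Moret\'o. We classify the non-solvable groups with $|\cd(G)|=5$. Such a group has a unique non-abelian composition factor, isomorphic to $\PSL_2(q)$. Either it is almost simple modulo its centre, or its derived subgroup is an extension of the natural module by $\SL_2(2^a)$, or it belongs to one of two families built on a double cover of $S_5$.
\end{abstract}

\maketitle

\section{Introduction}

The number of elements of $\cd(G)=\{\chi(1):\chi\in\Irr(G)\}$ has a strong influence on the structure of a finite group $G$. Isaacs proved that $G$ is solvable when this number is at most three \cite[Theorem~12.15]{Is}. Malle and Moret\'o \cite{MM} classified the non-solvable groups with four degrees. All of them are almost simple modulo the centre, and their degree sets are $\{1,q-1,q,q+1\}$ and $\{1,9,10,16\}$.

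This paper settles the next case. The simple sections of groups with few degrees have been studied by He and Zhu \cite{HZ} and by Aziziheris, Shafiei and Shirjian \cite{ASS}. Our reduction to $\PSL_2(q)$ (Lemmas~\ref{simple} and~\ref{top}) is close to their work, and we claim no novelty for it. To our knowledge, the groups with five degrees themselves have not been determined. The difficulty lies in the solvable radical, which need no longer be central.

We treat the radical with the method used by Dolfi, Pacifici and Sanus \cite{DPS} for groups whose degree graph has a cut-vertex. Clifford theory turns a restriction on the degrees into a restriction on the stabilizers of the characters of a chief factor. The subgroup structure of $\PSL_2(q)$ then forces a normal Sylow subgroup into every stabilizer, and this identifies the module. The theorems of \cite{DPS} do not apply here, since a group with five degrees can have a complete degree graph. In place of a missing edge we use the fact that all characters lying over the chief factor have the same degree.

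We write $R$ for the solvable radical of $G$ and $K$ for the last term of its derived series, and we set
\[ L=[K\cap R,K]. \]
The \emph{natural module} for $\SL_2(q)$, where $q=p^f$, is $\F_q^2$ regarded as a module over $\F_p$. We denote by $\varphi$ the field automorphism of order $f$. If $q$ is odd, $\delta$ is a diagonal outer automorphism and $\epsilon=(-1)^{(q-1)/2}$. If $q=q_0^2$ we put $\varphi_0=\varphi^{f/2}$, and for odd $q$ we put $M(q)=\PSL_2(q)\langle\delta\varphi_0\rangle$, so that $M(9)=M_{10}$. The composition factor $A_5$ behaves differently from the others and has its own statement.

\begin{Thm1}
Let $G$ be a non-solvable group with no composition factor isomorphic to $A_5$. Then $|\cd(G)|=5$ if and only if one of the following holds.
\begin{enumerate}[\upshape(a)]
\item $G'\cong\PSL_2(q)$, and $G/\Ze(G)$ is one of the groups in rows 1--5 of Table~1.
\item $G=KR$, $R$ is abelian, $K/L\cong\SL_2(2^a)$ with $a\ge3$, and $L$ is the natural module for $K/L$.
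\end{enumerate}
\end{Thm1}

\begin{Thm2}
Let $G$ be a group with a composition factor isomorphic to $A_5$. Then $|\cd(G)|=5$ if and only if one of the following holds.
\begin{enumerate}[\upshape(a)]
\item $G=KR$, $R$ is abelian, $K/L\cong\SL_2(4)$, and $L$ is the natural module for $K/L$.
\item $K/L\cong\SL_2(5)$, $G/R\cong S_5$, $R/L=\Ze(G/L)$, $L$ is a non-trivial abelian group, and
\begin{enumerate}[\upshape(i)]
\item either $G/\Ce_G(L)$ acts fixed-point-freely on $L$,
\item or $|L|=3^4$, and $G/\Ce_G(L)$ has order $240$ and is transitive on the non-trivial elements of $L$.
\end{enumerate}
\end{enumerate}
\end{Thm2}

Table~1 gives the corresponding degree sets. Rows 1--5 belong to Theorem~1(a), row 6 to Theorems~1(b) and~2(a), and rows 7 and 8 to Theorem~2(b)(i) and (ii).

\begin{table}[h]
\caption{}
\small
\begin{tabular}{cll}
\hline
 & $G/R$ & $\cd(G)-\{1\}$\\
\hline
1 & $\PSL_2(q)$, $q\ge7$ odd & $(q+\epsilon)/2,\ q-1,\ q,\ q+1$\\
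2 & $\SL_2(q)\langle\varphi_0\rangle$, $q\ge16$ an even square; & $q,\ q+1,\ 2(q-1),\ 2(q+1)$\\
  & $\PGL_2(q)\langle\varphi_0\rangle$, $q\ge9$ an odd square; & \\
  & $M(q)$, $q\ge25$ an odd square & \\
3 & $\PSigL_2(9)\cong S_6$ & $5,\ 9,\ 10,\ 16$\\
4 & $\Aut(\PSL_2(q))$, $q=2^f$ or $3^f$, $f$ an odd prime & $q-1,\ q,\ f(q-1),\ f(q+1)$\\
5 & $\PSigL_2(q)$, $q=3^f$, $f$ an odd prime & $(q-1)/2,\ q,\ f(q-1),\ f(q+1)$\\
\hline
6 & $\SL_2(q)$, $q\ge4$ even & $q-1,\ q,\ q+1,\ q^2-1$\\
7 & $S_5$ & $4,\ 5,\ 6,\ 240m$, \ $(m,30)=1$\\
8 & $S_5$ & $4,\ 5,\ 6,\ 80$\\
\hline
\end{tabular}
\end{table}

Every row occurs. For the last two, let $X$ be the double cover of $S_5$ with generalized quaternion Sylow $2$-subgroups. Then $X\times C_m$ is a Frobenius complement whenever $(m,30)=1$, and $X$ is one of the transitive subgroups of $\mathrm{GL}_4(3)$.

In particular, a non-solvable group with five degrees has a metabelian radical. The perfect ones are the groups $\PSL_2(q)$ with $q\ge7$ odd and the extensions of the natural module by $\SL_2(2^a)$, $a\ge2$.

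All groups in this paper are finite. The proofs depend on the classification of finite simple groups.

\section{Preliminaries}

We use Clifford theory, Gallagher's theorem and the standard results on character triples and extendibility \cite[Chapters 6 and 11]{Is} without further comment. For $N\trianglelefteq H$, the set $\cd(H|N)$ consists of the degrees of the irreducible characters of $H$ whose kernel does not contain $N$. We write $U^\sharp$ for the set of non-trivial elements of a group $U$.

We first collect some facts on $S=\PSL_2(q)$, where $q=p^f\ge4$. A \emph{Borel subgroup} is the normalizer of a Sylow $p$-subgroup $T$.

\begin{rem}\label{sub}
The following facts come from Dickson's list \cite[II.8.27]{Hu} and the action on the projective line.
\begin{enumerate}[(i)]
\item A subgroup of $S$ with a non-trivial normal $p$-subgroup lies in a Borel subgroup. So does a proper subgroup containing $T$.
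\item A subgroup of order divisible by $p^2$ whose Sylow $p$-subgroups are not normal is $\PSL_2(s)$ or $\PGL_2(s)$, for a subfield $\F_s$ of $\F_q$ with $s\ge p^2$.
\item The proper subgroups of index at most $q+1$ are the Borel subgroups, together with $A_4,S_4,A_5,A_5$, of index $5,7,6,11$, for $q=5,7,9,11$ respectively. For $q=7,11$ these subgroups are self-normalizing in $\PGL_2(q)$.
\item The groups $\PGL_2(q)$ and $M_{10}$ are sharply $3$-transitive on the projective line. Their Borel subgroups are Frobenius groups with kernel $T$.
\end{enumerate}
\end{rem}

\begin{rem}\label{rep}
(i) Let $q$ be odd. The faithful irreducible characters of $\SL_2(q)$ have degrees $q-1$, $q+1$ and $(q-\epsilon)/2$, and all three occur. Those of degree $q\pm1$ are fixed by $\delta$. The two of degree $(q-\epsilon)/2$ are fixed by $\varphi$ and interchanged by $\delta$.

If $q=q_0^2$, then $\varphi_0$ moves every faithful character of degree $q\pm1$. Indeed, such a character is parametrized by a pair $\{\alpha,\alpha^{-1}\}$ of characters of a cyclic group of order $q\mp1$, with $\alpha(-1)=-1$ and $\alpha^2\ne1$. These conditions prevent the order of $\alpha$ from dividing $q_0-1$ or $q_0+1$.

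(ii) Let $r\ne p$ be a prime divisor of $|S|$. In the permutation module over $\F_r$ with basis $\{\mathbf e_y:y\in\F_q\cup\{\infty\}\}$, take the vectors with coordinate sum zero, and factor out the constant vectors if $r$ divides $q+1$. Call the resulting $\Aut(S)$-module $\HH$. We use the following facts from \cite{Bu}. If $r$ is odd, then $\HH$ is absolutely irreducible for $S$, and it is the only non-trivial simple module in the principal block of $S$. If $r=2$, then over a splitting field the principal block has two non-trivial simple modules. They are fixed by $\varphi$ and interchanged by $\delta$, and $\HH$ is their sum.
\end{rem}

\begin{theorem}[{\cite[Theorem~A]{W}}]\label{white}
Let $S\le H\le\Aut(S)$. Put $H_0=\PGL_2(q)$ if $\delta\in H$ and $H_0=S$ otherwise, and write $|H:H_0|=2^bm$ with $m$ odd. Then
\[\cd(H)=\{1,q,(q+\epsilon)/2\}\cup\{2^bi(q-1): i\mid m\}\cup\{j(q+1): j\mid 2^bm\},\]
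with the following exceptions.
\begin{itemize}
\item $(q+\epsilon)/2$ is omitted if $p=2$ or $H\not\le S\langle\varphi\rangle$.
\item For odd $f$, the value $i=1$ is omitted if $p=3$ and $H=S\langle\varphi\rangle$.
\item For odd $f$, the value $j=1$ is omitted if $p\le5$ and $H=S\langle\varphi\rangle$, or if $p=3$ and $H=\Aut(S)$.
\item For $f\equiv2\pmod4$, the value $j=2$ is omitted if $p\le3$ and $H$ is $S\langle\varphi\rangle$ or $S\langle\delta\varphi\rangle$.
\end{itemize}
\end{theorem}

Counting degrees in this formula, we find that $|\cd(H)|=4$ exactly when $H$ is $\SL_2(2^a)$, $\PGL_2(q)$ with $q$ odd, or $M_{10}$. Likewise $|\cd(H)|=5$ exactly for the groups in rows 1--5 of Table~1. Recall also that $\Out(S)$ is abelian and that the Steinberg character, of degree $q$, extends to $\Aut(S)$.

\begin{lemma}\label{proj}
Let $N\trianglelefteq X$ with $X/N\cong\PSL_2(q)$ or $\SL_2(q)$, and let $\theta\in\Irr(N)$ be invariant in $X$. Then $\chi(1)/\theta(1)$ is not a power of $p$ for some $\chi\in\Irr(X|\theta)$.
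\end{lemma}

\begin{proof}
It suffices to consider the characters of the Schur cover of $\PSL_2(q)$ over a given central character. One of them has degree $q-1$, unless $q=4$ or $9$ and the central character has order divisible by $p$. In those cases one has degree $6$ \cite{At}.
\end{proof}

Next we dispose of the other simple groups.

\begin{lemma}\label{simple}
Let $H$ be almost simple with socle $S$, where $S$ is not isomorphic to any $\PSL_2(q)$. Then $|\cd(H|S)|\ge5$.
\end{lemma}

\begin{proof}
For $A_7$, the sporadic groups and the Tits group, see \cite{At}. For $A_n$ with $n\ge8$, the partitions $(n-1,1)$, $(n-2,2)$, $(n-2,1^2)$, $(n-3,3)$, $(n-3,1^3)$ are not self-conjugate, and they give increasing degrees.

Let $S$ be of Lie type over $\F_q$, with $q=p^f$. By \cite[Theorems 2.4 and 2.5]{Ma}, each unipotent character extends to its inertia group in $\Aut(S)$. The characters used below are invariant, except where we say otherwise. Their degrees are in \cite[\S\S13.8, 13.9]{Ca}. By \cite[Theorem~D]{IK}, some member of $\cd(H|S)$ is prime to $p$. It is therefore enough to find five members, or four members divisible by $p$.
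\begin{itemize}
\item For $\PSL_n(q)$ and $\PSU_n(q)$ with $n\ge4$, there are unipotent degrees with $p$-parts $q,q^2,q^3,q^{n(n-1)/2}$.
\item For types $B_n$ and $C_n$ with $n\ge3$, take $q^{n^2}$ and the four distinct degrees $q(q^n+\eta)(q^{n-1}+\eta')/(2(q+\eta\eta'))$, where $\eta,\eta'=\pm1$.
\item For $B_2(q)$ with $q\ge3$, take $q^4$, $q(q\pm1)^2/2$ and $q(q^2+1)/2$. A graph automorphism may double the last one, but the four numbers remain distinct.
\item For types $D_n$ and ${}^2D_n$ with $n\ge4$, there are unipotent degrees with $p$-parts $q,q^2,q^{n^2-3n+3},q^{n^2-n}$. In type $D_4$ the second may be multiplied by $2$ or $3$, and it still lies strictly between the first and the third.
\item For ${}^2G_2(q)$, take $q^3$ and the three cuspidal unipotent degrees.
\item Every other exceptional group, apart from the Suzuki groups, has five invariant unipotent characters of distinct degrees greater than $1$.
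\end{itemize}

In the remaining cases, $m$ and $m'$ denote unspecified divisors of $|\Out(S)|$. Let $S=\PSL_3(q)$ and $\eta=1$, or $S=\PSU_3(q)$ and $\eta=-1$, with $q\ge3$. Put $\Phi=q^2+\eta q+1$. For $\PSL_3(4)$ we have five distinct members: $20$, $64$, and multiples of $35$, $45$, $63$ by divisors of $12$. Otherwise Zsigmondy's theorem gives a prime $\ell$ dividing $\Phi$ but not $q(q^2-1)|\Out(S)|$. By \cite{SF}, $\cd(H|S)$ has the three distinct members $q(q+\eta)$, $q^3$ and $m(q-\eta)^2(q+\eta)$, all prime to $\ell$. It also has members $m\Phi$ and $m'q\Phi$. These differ unless $q$ divides $|\Out(S)|$, that is, unless $S=\PSU_3(4)$. For that group we use $13m$ and $65m'$ instead.

Finally, let $S={}^2B_2(q)$ with $q=2^f=t^2/2$. We have the even members $q^2$ and $t(q-1)/2$, and three odd members obtained by multiplying $q^2+1$ and $(q-1)(q\pm t+1)$ by divisors of $f$ \cite{Su}. The odd ones are distinct, because $q-1$, $q-t+1$ and $q+t+1$ are pairwise coprime and exceed $f$.
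\end{proof}

We end this section with two results on linear actions. Let $H$ act on a group $U$, and let $t$ be a prime divisor of $|H:\Ce_H(U)|$. As in \cite{DPS}, the action \emph{satisfies $\NN_t$} if the stabilizer of each element of $U^\sharp$ has a normal subgroup which is a Sylow $t$-subgroup of $H$.

\begin{lemma}[{\cite[Lemma~3.10]{DPSS}; see \cite[Section~2]{DPS}}]\label{Nt}
Let $\SL_2(q)$, with $q=p^f\ge4$, act on $U$ so that $\NN_t$ holds. Then $U$ is an irreducible module over a prime field. If $t=p$, it is the natural module.
\end{lemma}

The next statement combines the classification of $\frac12$-transitive linear groups \cite{GLPST,LPS} with the theorems of Zassenhaus and Hering \cite[Appendix~1]{Li}.

\begin{theorem}\label{half}
Let $U$ be a finite vector space over a prime field, and let $\Gamma\le\mathrm{GL}(U)$ be non-solvable with all orbits on $U^\sharp$ of equal length. Then one of the following holds.
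\begin{enumerate}[\upshape(a)]
\item $\Gamma$ acts fixed-point-freely, and its solvable residual is $\SL_2(5)$.
\item $\SL_2(5)\trianglelefteq\Gamma\le\mathrm{\Gamma L}_2(s)$ and $|U|=s^2$, where $s\in\{9,11,19,29,59,169\}$.
\item $\Gamma$ is transitive on $U^\sharp$. Either $\Gamma=\SL_2(13)$ on $\F_3^6$, or its solvable residual is $A_7$ on $\F_2^4$, $2^{1+4}.A_5$ on $\F_3^4$, or one of $\SL_n(s)$, $\mathrm{Sp}_{2n}(s)'$, $G_2(s)'$ on its natural module.
\end{enumerate}
\end{theorem}

\section{The structure of the solvable residual}

Throughout, $\oG=G/R$. Since the second centre of a perfect group equals its centre, we have $L=[L,K]$. The results of this section are summarized in the following statement, which plays the role that \cite[Theorem~3.1]{DPS} has in the cut-vertex problem.

\begin{theorem}\label{res}
Let $G$ be non-solvable with $|\cd(G)|\le5$. Then $K=G'$, the group $\oG$ is almost simple with socle $S\cong\PSL_2(q)$, $R/L=\Ze(G/L)$, and $\cd(G/L)=\cd(\oG)$. Either $K/L\cong\PSL_2(q)$, or $K/L\cong\SL_2(q)$ with $q$ odd and $\oG\cong\PGL_2(q)$.

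Suppose that $L\ne1$. Then $L$ is abelian, $|\cd(\oG)|=4$, and $\cd(G)=\cd(\oG)\cup\{d\}$ for some $d\notin\cd(\oG)$. For every chief factor $V=L/X$ of $G$, with $\Gamma=G/\Ce_G(V)$, one of the following holds.
\begin{enumerate}[\upshape(I)]
\item $\Gamma\cong\oG\cong\SL_2(q)$ with $q$ even, $V$ is the natural module, and $d=q^2-1$.
\item $\oG\cong S_5$, $\Gamma'\cong\SL_2(5)$, $\Gamma$ acts fixed-point-freely on $V$, and $d=|\Gamma|$.
\item $\oG\cong S_5$, $\Gamma'\cong\SL_2(5)$, $|\Gamma|=240$, $|V|=3^4$, $\Gamma$ is transitive on $V^\sharp$, and $d=80$.
\end{enumerate}
\end{theorem}

We begin with the top of the group.

\begin{lemma}\label{top}
If $G$ is non-solvable and $|\cd(G)|\le5$, then $\oG$ is almost simple with socle $\PSL_2(q)$, and $K=G'$.
\end{lemma}

\begin{proof}
Every non-abelian simple group $S$ has a non-linear irreducible character $\theta$ that extends to $\Aut(S)$, and then $\theta\times\dots\times\theta$ extends to $\Aut(S^k)$ \cite{BCLP}. So if $M/N\cong S^k$ is a chief factor of $G$ and $a=\theta(1)^k$, then $\cd(G)$ contains $\cd(G/M)\cup a\cdot\cd(G/M)$. If $G/M$ were non-solvable, it would have at least four degrees, and this would force $\cd(G/M)=\{1,a,a^2,a^3\}$, against \cite{MM}. Thus $G$ has a single non-abelian chief factor, and $\oG$ has socle $S_1\times\dots\times S_k$ with $S_i\cong S$.

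Let $N=\mathbf N_{\oG}(S_1)$, $H=N/\Ce_{\oG}(S_1)$ and $D=\cd(H|S)$. Each $\eta\in\Irr(H)$ that is non-trivial on $S$ induces irreducibly from $N$ to $\oG$. Hence $kD\subseteq\cd(G)$, and $S\cong\PSL_2(q)$ by Lemma~\ref{simple}. We may take $q\ge5$ here, with $\theta$ the Steinberg character.

The set $D$ contains $q$ and two further numbers $d_1,d_2$, the degrees of characters $\eta_1,\eta_2$ that do not lie over $\theta$. Suppose that $k\ge2$. The product of $\eta_i$ with an extension of $1\times\theta\times\dots\times\theta$ to $N$ again induces irreducibly, so $kq^{k-1}d_i\in\cd(G)$. But $qd_i\ge q(q-1)/2>f(q+1)\ge\max D$, which gives six degrees. So $k=1$.

Suppose finally that $G/K$ has a degree $m>1$. Then $qm$ is a degree of $G$ but not of $\oG$, so $|\cd(\oG)|=4$. Now $\oG$ has a character of degree $q-1$ (of degree $10$ for $M_{10}$) that is irreducible on $S$. Multiplying this degree by $m$ gives a sixth degree. Hence $G/K$ is abelian.
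\end{proof}

\begin{prop}\label{qs}
Suppose that $K=G'$ is quasisimple with central quotient $S=\PSL_2(q)$, and that $|\cd(\oG)|\le5$. Then $|\cd(G)|\le5$ if and only if either $K$ is simple, or $K\cong\SL_2(q)$ with $q$ odd, $\oG\cong\PGL_2(q)$ and $R=\Ze(G)$. In both cases $R=\Ze(G)$ and $\cd(G)=\cd(\oG)$.
\end{prop}

\begin{proof}
We have $[R,G]\le\Ze(K)$, and $R$ centralizes $K$ by the three subgroups lemma. If $K$ is simple, then $R=\Ze(G)$ and $G$ embeds in $\oG\times G/K$. Its image supplements the central factor $G/K$, so $\cd(G)=\cd(\oG)$.

Suppose that $3$ divides $|\Ze(K)|$, so that $q=9$. Passing to a quotient, assume that $K=3.A_6$. This group has characters of degrees $6$ and $15$. The degrees of $R$ are powers of $3$, and $|G:KR|$ divides $4$. So $G$ has degrees of the forms $6\cdot2^i3^j$ and $15\cdot2^k3^l$. These are distinct and lie outside $\cd(\oG)\subseteq\{1,5,8,9,10,16,20\}$. Hence $|\cd(G)|\ge6$.

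It remains to consider $K=\SL_2(q)$ with $q$ odd and $\Ze(K)=\langle z\rangle$. Let $\mu\in\Irr(R)$ with $z\notin\ker\mu$. As $[R,G]\le\langle z\rangle$, the character $\mu$ has degree $e=|R:\Ze(R)|^{1/2}$ and inertia group $G_1=\Ce_G(\Ze(R))$. Both $e$ and $|G:G_1|$ are powers of $2$. For a faithful $\theta\in\Irr(K)$, the degrees of $G$ over $\theta\mu\in\Irr(KR)$ are multiples of
\[ n(\theta)=e\,\theta(1)\,|G:I_G(\theta)\cap G_1|, \]
and they equal $n(\theta)$ if $\oG/S$ is cyclic. Call a degree \emph{new} if it is not in $\cd(\oG)$. We go through the possibilities for $\oG$, using Remark~\ref{rep}(i).

Let $\oG=\PSL_2(q)$. If $e>1$, both $e(q\pm1)$ are new. If $e=1$, then $(q-\epsilon)/2$ is new, and for $q=5$ so is $6$. Thus $|\cd(G)|\ge6$.

Let $\oG=\PGL_2(q)$. The two degrees $e|G:G_1|(q\pm1)$ are new unless $e|G:G_1|=1$, that is, unless $R=\Ze(G)$. In that case every $n(\theta)$ is $q-1$ or $q+1$. Since $\cd(G/\langle z\rangle)=\cd(\oG)$ by the first paragraph, we get $\cd(G)=\cd(\oG)$.

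Let $\oG$ be in row 4 or 5, so that $q=3^f$. If $\theta(1)=(q+1)/2$, then $n(\theta)$ has odd part $(q+1)/4$, and it is new.

If $\oG=\PSigL_2(9)$, then $20e$ is new. If $\oG=M(q)$, we obtain the degrees $e(q-1)$, $2e(q-1)$ and $2e(q+1)$. At least one of them is new, and at least two are new when $q=9$.

Finally, let $\oG=\PGL_2(q)\langle\varphi_0\rangle$, and let $\nu$ generate $\F_q^\times$. Choose $g,h\in G$ that induce on $K$ conjugation by $\diag(\nu,1)$ and the automorphism $\varphi_0$, respectively. Then $h^2\in R$. The commutator $t=[g,h]$ lies in $K$, so $t=\pm\diag(\xi,\xi^{-1})$ with $\xi=\nu^{(q_0-1)/2}$. Hence $g^{h^2}=g\,t\,t^h=gz$, and $g$ does not centralize $R$. So $e>1$ or $g\notin G_1$. For $\theta(1)=q+1$ we have $I_G(\theta)=KR\langle g\rangle$, and therefore $n(\theta)\ge4(q+1)$. This gives a new degree.
\end{proof}

Applying Proposition~\ref{qs} to $G/L$, we obtain the first paragraph of Theorem~\ref{res}. From now on we take $q=4$ if $\oG\cong A_5$, and $q=5$ if $\oG\cong S_5$.

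To study a chief factor $L/X$ we may assume that $X=1$. So we fix the following setting, which by itself involves no bound on $|\cd(G)|$.

\begin{quote}
$(\ast)$ \ The group $G/L$ is as in the first paragraph of Theorem~\ref{res}, $|\cd(\oG)|\le5$, and $V=L$ is a minimal normal subgroup of $G$, of order a power of the prime $r$.
\end{quote}

Put $U=\Irr(V)$, $Z=\Ce_G(V)$ and $\Gamma=G/Z$, and let $\oK$ be the image of $K$ in $\Gamma$. As $V=[V,K]$, the group $K$ has no non-trivial fixed points on $V$ or $U$, and $Z\le R$. The central subgroup $C=R/Z$ of $\Gamma$ acts by scalars from the field $\mathrm{End}_G(V)$. So it is a cyclic $r'$-group acting fixed-point-freely.

For $\lambda\in U^\sharp$, let $I_\lambda$ and $K_\lambda$ be its stabilizers in $G$ and $K$, and let $J_\lambda=I_\lambda R/R$. Then $J_\lambda\cong I_\lambda/Z$ and $|G:I_\lambda|=|C|\,|\oG:J_\lambda|$. Moreover $S\not\le J_\lambda$, since otherwise the perfect group $K$ would act on $\lambda$ by scalars, and so would fix it.

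The group $Z$ is abelian. Indeed, $Z/V$ is central in $G/V$ and $V$ is central in $Z$, so every commutator of two elements of $Z$ lies in $\Ce_V(K)=1$. We write $Z=M\times Z_0$, where $M$ is the Sylow $r$-subgroup of $Z$. Then $Z_0$ is central in $G$.

If $r=2$ and $|\cd(\oG)|=4$, then $\oK\cong S$ and $|C|$ is odd. As $\Gamma/\oK$ is abelian, we may write $\Gamma=\oG\times C$.

Part (b) of the next lemma is a variant of \cite[Lemma~2.6]{DPS}.

\begin{lemma}\label{ext}
Assume $(\ast)$, and let $\lambda\in U^\sharp$. Then $\lambda$ extends to $I_\lambda$ in each of the following cases.
\begin{enumerate}[\upshape(a)]
\item No composition factor of the $K/V$-module $V$ lies in the principal block. This holds, in particular, if $\Ze(K/V)$ acts non-trivially.
\item $r=2$, $\oG$ is $\SL_2(2^a)$ or $S_5\cong\mathrm{\Sigma L}_2(4)$, $V$ is a direct sum of natural modules for $\oG$, and a Sylow $2$-subgroup of $\Gamma$ fixes $\lambda$.
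\end{enumerate}
\end{lemma}

\begin{proof}
(a) All the groups $\mathrm H^n(K/V,V)$ vanish, so $\mathrm H^2(G/V,V)=0$ by the Hochschild--Serre spectral sequence. Hence $G$ splits over $V$.

(b) It suffices to extend $\lambda$ to a Sylow $2$-subgroup $P$ of $I_\lambda$. The group $P/M$ is a Sylow $2$-subgroup of $\oG$, and it is generated by involutions. For each such involution $t$ we have $\Ce_V(t)=[V,t]\le\ker\lambda$. If $x\in M$, then $[x,t]\in V$ is inverted by $t$, so it lies in $\Ce_V(t)$. Thus $M/\ker\lambda$ is central in $P/\ker\lambda$.

Let $P_0=P\cap K$. If $K/V$ is simple, every $x\in P_0-V$ satisfies $x^2\in\Ce_V(x)\le\ker\lambda$, so $P_0/\ker\lambda$ is abelian. If $K/V\cong\SL_2(5)$, then $P_0/V\cong Q_8$ has trivial Schur multiplier. In both cases $\lambda$ extends to $P_0$, and hence to a character $\nu$ of $P_1=P_0M$.

If $P\ne P_1$, then $\oG=S_5$, and an element $g\in P-P_1$ acts non-trivially on the four-group $P_1/M$. We have $\nu^g=\nu\beta$ for some $\beta\in\Irr(P_1/M)$. From $\nu^{g^2}=\nu$ we get $\beta^g=\beta$, so $\beta=\alpha\alpha^g$ for some $\alpha\in\Irr(P_1/M)$. Then $\nu\alpha$ is $g$-invariant and extends to $P$.
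\end{proof}

\begin{theorem}\label{chief}
Assume $(\ast)$ and $|\cd(G)|\le5$. Then $|\cd(\oG)|=4$, $\cd(G|V)=\{d\}$ with $d\notin\cd(\oG)$, and one of {\rm(I)}, {\rm(II)}, {\rm(III)} holds.
\end{theorem}

\begin{proof}
We divide the proof into five steps. Note that if $|K:K_\lambda|$ is prime to $p$ for every $\lambda\in U^\sharp$, then $\NN_p$ holds by Remark~\ref{sub}(i). By Lemma~\ref{Nt}, $U$ is then the natural module for $K/V\cong\SL_2(q)$.

\smallskip
\textbf{(a)} \emph{We have $|\cd(\oG)|=4$.}

Otherwise $\cd(G)=\cd(\oG)$ is in one of rows 1--5, and $K/V\cong S$. For $\lambda\in U^\sharp$, the index $n=|K:K_\lambda|$ divides a member of $\cd(\oG)$. Suppose that $p$ divides $n$.

If $n$ divides $q$, then $n=q\in\{7,11\}$ and $K_\lambda/V$ is non-abelian, by Remark~\ref{sub}(iii). So $K_\lambda$ has a non-linear character over $\lambda$, and $K$ has a degree that is a proper multiple of $q$. This is impossible.

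The only other possibility is that $n$ divides $p(q-1)$ or $p(q+1)$, with $q\ge16$ even or $q=27$. The Sylow $p$-subgroups of $K_\lambda/V$ then have order $q/p>\sqrt q$. By Remark~\ref{sub}(i) and (ii), $K_\lambda/V$ lies in a Borel subgroup. It follows that $n=p(q+1)$, so $K_\lambda/V$ contains a complement to $T$ in that Borel subgroup. But such a complement acts irreducibly on $T$, a contradiction.

So $n$ is always prime to $p$, and $U$ is natural. Then $n=q^2-1$, which exceeds every member of $\cd(\oG)$.

\smallskip
\textbf{(b)} \emph{We have $\cd(G|V)=\{d\}$ with $d\notin\cd(\oG)$.}

Since $G$ has at most one degree outside $\cd(\oG)$, it is enough to show that no $\chi$ over $\lambda\in U^\sharp$ has $\chi(1)\in\cd(\oG)$. Suppose that one does. Then $|\oG:J_\lambda|$ divides $\chi(1)$. By Remark~\ref{sub}(iii), either $J_\lambda$ is a Borel subgroup of $\oG$, or $(\oG,J_\lambda)=(S_5,S_4)$. In both cases $\chi(1)=|\oG:J_\lambda|$. Therefore $C=1$, $\lambda$ extends to $I_\lambda$, and $\cd(G)$ contains $|\oG:J_\lambda|\cdot\cd(J_\lambda)$.

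For $(S_5,S_4)$ this gives the degrees $10$ and $15$, and for $M_{10}$ it gives $20$ and $80$. Both are impossible. So $J_\lambda\cong\mathrm{AGL}_1(q)$, $\chi(1)=q+1$, and the fifth degree is $q^2-1$. This applies to every such $\chi$, so $\cd(G|V)\subseteq\{q+1,q^2-1\}$, and $U$ is natural. But $K_\lambda/V$ is a Borel subgroup of $K/V$, a contradiction.

\smallskip
We record the consequences of (b). All characters of $I_\lambda$ over $\lambda$ have the same degree $e_\lambda$, and $d=|G:I_\lambda|e_\lambda$. For a prime $t\ne r$, the character $\lambda$ extends to the preimage of a Sylow $t$-subgroup of $I_\lambda/V$, so $t\nmid e_\lambda$. Hence:
\begin{enumerate}[(1)]
\item $e_\lambda$ is a power of $r$, and the $r'$-part $h$ of $|J_\lambda|$ does not depend on $\lambda$;
\item if $\lambda$ extends to $I_\lambda$, then $e_\lambda=1$ and $I_\lambda/V$ is abelian.
\end{enumerate}
We fix $\lambda_0\in U^\sharp$ stabilized by a Sylow $r$-subgroup of $\Gamma$. The $r$-part of $d$ is then $e_{\lambda_0}$.

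\smallskip
\textbf{(c)} \emph{If $r=p$, then {\rm(I)} holds.}

Assume first that $h>1$. We claim that if $J_\lambda$ has a normal Sylow $p$-subgroup $T_1\ne1$, then $e_\lambda^2=|T_1|$.

By Remark~\ref{sub}(iv), $J_\lambda$ is a Frobenius group with kernel $T_1$. Write $I=I_\lambda$, and let $Q$ be its normal Sylow $p$-subgroup. The Sylow $p$-subgroups of $G/V$ are abelian, so $A=Q/V$ is abelian. By coprime action, $A=M/V\times[A,I]$ with $[A,I]\cong T_1$. The two factors are orthogonal for the $I$-invariant form $(x,y)\mapsto\lambda([x,y])$. As $M$ is abelian, the radical of this form is $M/V\times A_0$ for some $A_0\le[A,I]$.

The characters of $Q$ over $\lambda$ have degree $|[A,I]:A_0|^{1/2}$, and they correspond naturally to the extensions of $\lambda$ to the preimage of the radical. Since $e_\lambda$ is a power of $p$ and $p\nmid|I:Q|$, they are all $I$-invariant and of degree $e_\lambda$. So $I$ centralizes $A_0$, whence $A_0=1$. This proves the claim.

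In particular $e_{\lambda_0}=\sqrt q$. Comparing the $p$-parts of $d$, we obtain
\[ |J_\lambda|_p=\sqrt q\;e_\lambda\qquad\text{for all }\lambda\in U^\sharp. \]
If $J_\lambda$ has a normal Sylow $p$-subgroup, the claim now gives $|J_\lambda|_p=q$. If not, then $J_\lambda$ is non-abelian, so $e_\lambda>1$ by (2), and $p^2$ divides $|J_\lambda|$. By Remark~\ref{sub}(ii), $I_\lambda/V$ has a normal subgroup $\PSL_2(s)$ or $\SL_2(s)$ with $s$ a power of $p$ and $s\ge p^2$. Lemma~\ref{proj} then contradicts (1).

So every $J_\lambda$ contains a Sylow $p$-subgroup, and $U$ is natural. But then $\lambda_0$ extends to its inertia group, by Lemma~\ref{ext}(a) for odd $p$ and by Lemma~\ref{ext}(b) for $p=2$. This contradicts $e_{\lambda_0}=\sqrt q$.

Thus $h=1$, and every non-trivial $p'$-element of $\Gamma$ acts fixed-point-freely. If $p$ is odd, the only involution of $\Gamma$ is $-1$, so $\Ze(K/V)$ acts non-trivially. If $p=2$, an element of order $3$ has a fixed vector in every tensor product of two or more Galois twists of $\F_q^2$. By Steinberg's tensor product theorem, $V$ is then a direct sum of natural modules.

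In both cases $e_{\lambda_0}=1$ by Lemma~\ref{ext}. Hence $p\nmid d$ and $U$ is natural. Now $\oK$ is transitive on $U^\sharp$ and $h=1$, so $|\Gamma|_{p'}=q^2-1=|\oK|_{p'}$. This forces $C=1$ and excludes $|\oG:S|=2$. Therefore $p=2$ and (I) holds.

\smallskip
\textbf{(d)} \emph{If $r\ne p$, then no composition factor of the $K/V$-module $U$ lies in the principal block.}

These composition factors are conjugate under $G$, so suppose that they all lie in the principal block. Then $\oK\cong S$, and we use Remark~\ref{rep}(ii). If $r$ is odd, $U$ is a sum of copies of $\HH$ as an $S$-module, and $\HH$ extends to $\oG$. If $r=2$, then $\HH$ is absolutely irreducible for $\oG$, and $U$ is a sum of copies of $\HH$ as a $\oG$-module.

In either case $U=\HH\otimes F$, where $F$ is a finite field on which $\Gamma/\oK$ acts by multiplications. For $x\in\HH^\sharp$ and $\lambda=x\otimes1$, the group $J_\lambda$ contains the stabilizer of $x$ in $S$, and it lies in the stabilizer of the line $\F_rx$ in $\oG$.

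Let $r$ be odd and $(q,r)\ne(4,5),(5,3)$. An element of $\oG$ that stabilizes the line through $\mathbf e_0+\mathbf e_1-2\mathbf e_\infty$ preserves the set $\{0,1,\infty\}$. (When constants are factored out, this uses $q+1>6$.) Such an element also fixes $\infty$ unless $r=3$. By sharp $3$-transitivity, $h\le2$.

On the other hand, if $r\mid q-1$, then $T$ fixes a non-zero vector of $\HH$, so $q\mid h$. If $r\mid q+1$, then $\mathbf e_0-\mathbf e_\infty$ is fixed by an $r'$-subgroup of $S$ of order $(q-1)/(2,q-1)\ge3$. Both cases contradict $h\le2$.

If $(q,r)=(4,5)$, the vector $\mathbf e_0-\mathbf e_\infty$ shows that $3\mid h$. Then $J_{\lambda_0}$ is a proper subgroup of $A_5$ of order divisible by $15$, which is absurd.

If $(q,r)=(5,3)$, the stabilizer of $\mathbf e_0+\mathbf e_1+\mathbf e_\infty$ in $S$ is $S_3$. The corresponding $\lambda$ extends to $K_\lambda$, as the Sylow $3$-subgroups of $K_\lambda/V$ are cyclic. So $K_\lambda$ has a character of degree $2$ over $\lambda$, against (1).

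Now let $r=2$. The vectors of $\HH$ are the subsets of even size of the projective line, taken modulo complementation. If $q\ge7$, an element of order $3$ of $S$ has two orbits of length $3$, and their union shows that $3\mid h$. But the vector $\{\infty,0,1,y\}$ is fixed by an element of order $3$ only if $y^2-y+1=0$. We can choose $y\ne0,1$ not satisfying this equation, so $3\nmid h$, a contradiction.

If $q=5$, then $\HH$ is the natural module for $\oG\cong\mathrm{\Sigma L}_2(4)$. For $\lambda=x\otimes1$, the group $J_\lambda$ is a Sylow $2$-subgroup of $S_5$, and is non-abelian. Lemma~\ref{ext}(b) now contradicts (2).

\smallskip
\textbf{(e)} \emph{If $r\ne p$, then {\rm(II)} or {\rm(III)} holds.}

By (d), (2) and Lemma~\ref{ext}(a), all orbits of $\Gamma$ on $U^\sharp$ have length $d$ and all stabilizers are abelian. We apply Theorem~\ref{half}.

Its case (c) does not occur. The natural modules of $\SL_2(4)$, $\SL_3(2)$ and $\mathrm{Sp}_4(2)'$ lie in the principal $2$-block. The natural module of $\SL_2(5)$ has $r=p$, because $\oK\cong\SL_2(5)$ forces $\oG\cong\PGL_2(5)$. The case $\Gamma=\SL_2(13)$ is excluded by step (a).

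Hence $\oK\cong\SL_2(5)$ and $\oG\cong S_5$. If $\Gamma$ acts fixed-point-freely, we have (II). So assume that it does not, and that $\Gamma\le\mathrm{\Gamma L}_2(s)$ as in Theorem~\ref{half}(b). An outer automorphism of $\SL_2(5)$ interchanges its two Brauer characters of degree $2$, so it is not induced by an $\F_s$-linear map. Thus $s\in\{9,169\}$, and $C\le\F_r^\times$.

Let $s=169$. Every element of $U^\sharp$ is fixed by a subgroup of prime order $t$ that meets $C$ trivially. The group $S_5$ has $25$, $10$ and $6$ subgroups of orders $2$, $3$ and $5$, and each is the image of at most $t$ such subgroups. This gives at most $110$ subgroups, each fixing at most $168$ elements of $U^\sharp$. As $|U^\sharp|=170\cdot168$, this is impossible.

So $s=9$ and $|\Gamma|=240$. The group $\oK$ has two orbits of length $40$ on $U^\sharp$. Suppose that $\Gamma$ does not fuse them. Let $y\in\oK$ have order $3$, and let $E=\Ce_U(y)$, a line over $\F_9$. Let $w\in\oK$ have order $4$ and invert $y$. It acts on $E$ as a scalar of order $4$.

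The stabilizer of an element of $E^\sharp$ has order $6$, so it contains an involution $u\notin\oK$ normalizing $\langle y\rangle$. Both $u$ and $uw$ act on $E$ as semilinear, non-linear maps of order $2$, so both have non-trivial fixed points in $E$. One of them inverts $y$, and this gives a non-abelian stabilizer. Therefore $\Gamma$ is transitive on $U^\sharp$, hence on $V^\sharp$, and (III) holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{res}]
It only remains to show that $L$ is abelian. Suppose not. Choose a chief factor $L'/Y$ of $G$ and a non-linear $\psi\in\Irr(L/Y)$. By It\^o's theorem, a prime divisor $r$ of $\psi(1)$ divides $|L:L'|$. So $r$ divides the order of a chief factor $L/X$, and $r\nmid d$ in each of (I), (II), (III). Every degree of $G$ over $\psi$ is therefore a multiple of $r$ lying in $\cd(\oG)$.

In case (II) we have $r\ge7$, and there is no such degree. In case (I) the only one is $q$, and in case (III) the only one is $6$. In these two cases $|K:I_K(\psi)|$ divides $q/2$ or $2$, respectively, so $\psi$ is $K$-invariant. Moreover, $\chi(1)/\psi(1)$ is a power of $2$ for all $\chi\in\Irr(K|\psi)$. In case (I) this contradicts Lemma~\ref{proj}. In case (III), $\psi$ extends to $K$ because $\SL_2(5)$ has trivial Schur multiplier, and so the ratio $3$ occurs.
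\end{proof}

\section{Proof of Theorem 1}

We first treat the groups with $\oG\cong\SL_2(2^a)$. We allow $a=2$, since this case is needed for Theorem~2.

\begin{prop}\label{nat}
Let $q=2^a\ge4$, and suppose that $\oG\cong\SL_2(q)$. Then $|\cd(G)|=5$ if and only if $G=KR$, $R$ is abelian, and $L$ is the natural module for $K/L\cong\SL_2(q)$. In this case $\cd(G)=\{1,q-1,q,q+1,q^2-1\}$.
\end{prop}

\begin{proof}
Suppose that $|\cd(G)|=5$. As $|\cd(\oG)|=4$, Theorem~\ref{res} shows that $L\ne1$, $K/L\cong\SL_2(q)$ and $d=q^2-1$. It also shows that $L$ is an abelian $2$-group.

Let $\lambda\in\Irr(L)^\sharp$. Since $L=[L,K]$, the stabilizer $K_\lambda$ is proper in $K$, so its index is at least $q+1$. This index divides a member of $\cd(G)$, and the only even member is $q$. So it is odd. Thus $\NN_2$ holds on $\Irr(L)$, and by Lemma~\ref{Nt} and self-duality, $L$ is the natural module. Now (I) gives $R=\Ce_G(L)$, which is abelian as noted after $(\ast)$. Clearly $G=KR$.

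Conversely, assume these conditions. Then $G/L=K/L\times R/L$ has degrees $1,q-1,q,q+1$, and $(\ast)$ holds. For $\lambda\in\Irr(L)^\sharp$, the group $K_\lambda/L$ is a Sylow $2$-subgroup of $K/L$. So $I_\lambda=K_\lambda R$ has index $q^2-1$, and $I_\lambda/L$ is abelian. By Lemma~\ref{ext}(b), every character of $G$ over $\lambda$ has degree $q^2-1$.
\end{proof}

\begin{proof}[Proof of Theorem~1]
Suppose that $|\cd(G)|=5$, and apply Theorem~\ref{res}. If $L=1$, then $R=\Ze(G)$ and $\cd(G)=\cd(\oG)$. So $\oG$ is in one of rows 1--5, and $G'=K$ is simple. This is (a). If $L\ne1$, then (I) holds with $a\ge3$, since $A_5$ is not a composition factor. Proposition~\ref{nat} gives (b).

Conversely, the groups in (a) have five degrees by Proposition~\ref{qs}, and those in (b) by Proposition~\ref{nat}.
\end{proof}

\section{Proof of Theorem 2}

We can now deal with the composition factor $A_5$.

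\begin{proof}[Proof of Theorem~2]
We start with the ``only if'' part. By Theorem~\ref{res}, $\oG$ is $A_5$ or $S_5$. In the first case Proposition~\ref{nat} gives (a). So let $\oG\cong S_5$.

Then $L$ is a non-trivial abelian group, $K/L\cong\SL_2(5)$, $R/L=\Ze(G/L)$, and $\cd(G)=\{1,4,5,6,d\}$. In case (II) the degree $d$ is a multiple of $240$, and in case (III) it is $80$. So all chief factors $L/X$ are of the same type.

\emph{Type} (III). Here $L$ is a $3$-group. Let $z$ be the involution of $K/L$. The subgroup $\Ce_L(z)$ is a $G$-invariant direct factor of $L$, and $z$ inverts every chief factor $L/X$. Hence $\Ce_L(z)=1$.

For $\lambda\in\Irr(L)^\sharp$, the group $K_\lambda/L$ therefore has odd order. Its index is a multiple of $8$ and divides a member of $\cd(G)$, so it divides $80$. Thus $K_\lambda/L$ has order $3$, and $\NN_3$ holds. By Lemma~\ref{Nt}, $L$ is a minimal normal subgroup of $G$, and we have (b)(ii).

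\emph{Type} (II). Let $r$ be a prime divisor of $|L|$. Then $r\ge7$, so $G/L$ is the direct product of a central $r$-group and an $r'$-group $D$. The Sylow $r$-subgroup of $L$ is the direct product of its $D$-homogeneous components, and these are $G$-invariant. Consequently every chief factor of $G$ inside $L$ is isomorphic to one of the form $L/X$.

The centralizer of each such factor has index $d$. Suppose that two factors $L/X_1$ and $L/X_2$ had different centralizers $C_1$ and $C_2$. A product of non-principal characters of the two factors would have inertia group $C_1\cap C_2$, of index greater than $d$. This is impossible, so all these factors have the same centralizer $C_1$.

An element that fixes some $\lambda\in\Irr(L)^\sharp$ has a non-trivial fixed point on a composition factor of $\Irr(L)$, so it lies in $C_1$. Thus $I_\lambda\le C_1$. Equality holds, because $|G:I_\lambda|\le d$. Therefore $C_1=\Ce_G(L)$, and $G/C_1$ acts fixed-point-freely on $L$. This is (b)(i).

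\smallskip
We now prove the ``if'' part. Case (a) is covered by Proposition~\ref{nat}. In case (b), $G/K$ is abelian, being cyclic modulo a central subgroup. So $\cd(G/L)=\{1,4,5,6\}$ by Proposition~\ref{qs}.

Put $\Gamma=G/\Ce_G(L)$. As $L=[L,K]$, the group $K$ acts non-trivially on $L$, and so $\Ce_G(L)\le R$. The stabilizers in $\Gamma$ of the elements of $L^\sharp$ have order $1$ in case (i) and order $3$ in case (ii). Hence every involution of $\Gamma$ inverts $L$. It follows that $\Gamma'\cong\SL_2(5)$, that $|L|$ is odd, and that the involution of $K/L$ inverts $L$. By the Frattini argument, $G$ splits over $L$.

By Brauer's permutation lemma, the stabilizers in $\Gamma$ of the elements of $\Irr(L)^\sharp$ also have order $1$ or $3$, respectively. So each $\lambda\in\Irr(L)^\sharp$ extends to $I_\lambda$, and $I_\lambda/L$ is abelian, being cyclic modulo a central subgroup. All characters over $\lambda$ therefore have degree $|\Gamma|$ in case (i) and degree $80$ in case (ii). Thus $|\cd(G)|=5$.

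Finally, in case (i) the Sylow subgroups of the Frobenius complement $\Gamma$ are cyclic or generalized quaternion. So its centre has order $2m$ with $(m,30)=1$, and $|\Gamma|=240m$, as stated in Table~1.
\end{proof}

\end{document}
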